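# Real components and the Hasse principle with everywhere good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether a smooth projective scheme over $\mathbb Z$ can violate the Hasse principle. We do not decide this question. We show that such a scheme exists if and only if some everywhere locally soluble smooth projective scheme over $\mathbb Z$ has a real connected component containing no rational point.

## 1. Introduction

Varieties over $\mathbb Q$ with good reduction at every prime are scarce. By work of Abrashkin [Abr85] and Fontaine [Fon85], no nonzero abelian variety has this property, and by work of Schröer [Sch23], no Enriques surface does. See [BMP26] for other surfaces. Poonen asked whether every nonempty smooth proper scheme over $\mathbb Z$ has a section, and Buzzard answered with the quadric defined by the $E_8$ lattice, which has no real point [MO1]. Dalawat then asked for an example that has points over every completion of $\mathbb Q$ [MO2]. As far as we know, this question is open.

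We fall short of answering it. What we prove is a reduction to a problem that looks weaker: it is enough to find a scheme whose rational points miss one component of the real locus, even if they are plentiful elsewhere.

Let $k$ be a number field with ring of integers $\mathcal O$. Call an $\mathcal O$-scheme *good* if it is smooth and projective with geometrically connected fibers.

**Theorem 1.1.** *The following are equivalent.*

1. *Every good $\mathcal O$-scheme $X$ with $X(\mathbb A_k)\neq\emptyset$ has a $k$-point.*
2. *For every good $\mathcal O$-scheme $X$ with $X(\mathbb A_k)\ne\emptyset$, the set $X(k)$ meets every connected component of $\prod_{v\text{ real}}X(k_v)$.*

*The equivalence also holds within the class of good schemes whose geometric generic fiber is rational. The same is true for the rationally connected class and for the simply connected class.*

The theorem follows from a construction that deletes any chosen real components, introduces no bad reduction, and imposes no condition at the finite places.

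**Theorem 1.2.** *Let $X$ be a reduced projective $\mathcal O$-scheme. For each real place $v$, let $U_v\subset X(k_v)$ be a union of connected components. There exists a smooth projective morphism $\pi\colon Y\to X$, whose fibers are quadrics of dimension at least $3$, such that*

1. *$\pi(Y(k_v))=U_v$ for every real place $v$;*
2. *$\pi(Y(k_v))=X(k_v)$ for every other place $v$; and*
3. *$\pi(Y(k))=\{x\in X(k): x\in U_v \text{ for every real } v\}$.*

**Remarks 1.3.**

(a) Restricting local points by an auxiliary fibration is a standard way to build counterexamples to the Hasse principle; see [Poo10] and [CTPS16]. The fibrations used there have degenerate fibers, and their total spaces can acquire new primes of bad reduction. The morphism in Theorem 1.2 has no degenerate fiber in any characteristic.

(b) The closest earlier results are due to Mahé [Mah82] and to Houdebine and Mahé [HM82]. They separate real components by signatures of bilinear forms, on affine schemes and on projective varieties over a real closed field, respectively. The idea of turning a sum-of-squares identity into a bundle by means of Clifford algebras comes from that work. Here we need a bundle on a projective scheme over $\mathcal O$ that is nondegenerate also in characteristic $2$ and is definite at every real point.

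(c) Over $\mathbb Z$, it follows that on an everywhere locally soluble good scheme, one Azumaya algebra that is nonsplit at one real point would answer Dalawat's question (Corollary 6.1). We do not know of such an algebra.

### 1.1. Outline

In Section 3, we separate the chosen components by a form $F$ and find a multiple of $F$ that is a sum of squares of forms with no common zero. In Section 4, we turn this identity into a bilinear bundle having the sign of $F$. Section 5 contains the proofs of the two theorems, and Section 6 records consequences over $\mathbb Z$.

## 2. Notation

For a place $v$ of $k$, let $k_v$ be the completion. If $v$ is finite, let $\mathcal O_v$ be its valuation ring. For a projective $\mathcal O$-scheme $X$, we have $X(k)=X(\mathcal O)$, $X(k_v)=X(\mathcal O_v)$ for finite $v$, and $X(\mathbb A_k)=\prod_vX(k_v)$.

A *form* is a homogeneous polynomial in $x_0,\dots,x_n$. A real form of even degree has a well-defined sign at each point of $\mathbb P^n(\mathbb R)$.

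A *bilinear bundle* on $X$ is a vector bundle $W$ with a symmetric bilinear pairing $B\colon W\times W\to\mathcal O_X$ that induces an isomorphism $W\to W^\vee$.

Let
$$q_8(y)=\sum_{1\le a\le b\le 8}c_{ab}\,y_ay_b\in\mathbb Z[y_1,\dots,y_8]$$
be the quadratic form of the $E_8$ lattice. It is positive definite, and its polar form $b_8(y,y')=q_8(y+y')-q_8(y)-q_8(y')$ has determinant $1$.

## 3. Forms with prescribed signs

### 3.1. Separating components

**Lemma 3.1.** *Let $X\subset\mathbb P^n_{\mathcal O}$ be a closed subscheme, and for each real place $v$ let $U_v\subset X(k_v)$ be a union of connected components. There is a form $F$ over $\mathcal O$ of positive even degree such that, for every real $v$, we have $F<0$ on $U_v$ and $F>0$ on $X(k_v)\smallsetminus U_v$.*

*Proof.* Consider the functions $H/(x_0^2+\dots+x_n^2)^d$ on $\mathbb P^n(\mathbb R)$, where $d\geq1$ and $H$ is a real form of degree $2d$. They make up an algebra that contains the constants and separates points.

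The compact space $X(k_v)$ has finitely many connected components, so the function equal to $-1$ on $U_v$ and to $1$ elsewhere is continuous. The Stone–Weierstrass theorem gives a real form $F_v$ of even degree with the required signs at $v$. After multiplying by powers of $\sum x_i^2$, we may assume that all the $F_v$ have the same degree.

By compactness, the sign conditions are open conditions on the coefficients. Weak approximation therefore gives a form over $k$ satisfying all of them. Multiply it by a positive integer to clear denominators. $\square$

### 3.2. Sums of squares

**Lemma 3.2.** *Let $I\subset\mathcal O[x_0,\dots,x_n]$ be a homogeneous ideal whose zero scheme has no $k_v$-point for any real place $v$. For every sufficiently large $N$, there exist forms $s_1,\dots,s_r$ of degree $N$ over $\mathcal O$, among which are $x_0^N,\dots,x_n^N$, such that $\sum s_i^2\in I$.*

*Proof.* Fix $j$, and let $A=\mathcal O[x_0,\dots,x_n]/(I,x_j-1)$. We claim that $-1$ is a sum of squares in $A$.

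A commutative ring in which $-1$ is not a sum of squares admits a homomorphism to a real closed field [BCR98, Theorem 4.3.7]. The ring $A$ is finitely presented over $\mathbb Z$, so such a homomorphism is a solution of a finite system of polynomial equations with integer coefficients. By the Tarski–Seidenberg principle, this system would also have a solution in $\mathbb R$. A homomorphism $A\to\mathbb R$ determines a real place $v$ and a $k_v$-point of the zero scheme of $I$. This proves the claim.

Homogenizing the relation, we obtain forms $a_{j1},a_{j2},\dots$ of a common degree $e_j$ such that
$$x_j^{t}\Bigl(x_j^{2e_j}+\sum_i a_{ji}^2\Bigr)\in I$$
for all large $t$. Taking $t=2(N-e_j)$ gives
$$(x_j^N)^2+\sum_i\bigl(x_j^{N-e_j}a_{ji}\bigr)^2\in I.$$
Now sum over $j$. $\square$

## 4. Bilinear bundles with prescribed signature

**Lemma 4.1.** *Let $r\ge1$ and $m=2^r$. There exist symmetric $m\times m$ integer matrices $E_1,\dots,E_r$ such that $S(t):=\sum t_iE_i$ has the following properties.*

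(a) *$S(t)^2=\bigl(\sum t_i^2\bigr)I_m$ over $\mathbb Z[t_1,\dots,t_r]$.*

(b) *If $\kappa$ is a field of any characteristic and $t\in\kappa^r$ is a nonzero vector with $\sum t_i^2=0$, then $S(t)$ has rank $m/2$.*

*Proof.* Let $C$ be the Clifford algebra over $\mathbb Z$ with generators $e_1,\dots,e_r$ and relations $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\ne j$. The ordered products $e_J$, for $J\subset\{1,\dots,r\}$, are a $\mathbb Z$-basis of $C$. Let $E_i$ be the matrix of left multiplication by $e_i$. It is a signed permutation matrix with square $I_m$, so $E_i^{\mathsf T}=E_i^{-1}=E_i$. The relations give (a).

In (b), we have $S(t)^2=0$, so the rank is at most $m/2$. Choose $i$ with $t_i\ne0$. If $i\notin J$, then $S(t)e_J$ is the sum of $\pm t_ie_{J\cup\{i\}}$ and a linear combination of basis vectors whose index sets omit $i$. These $m/2$ vectors are therefore linearly independent. $\square$

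**Proposition 4.2.** *Let $X$ and the $U_v$ be as in Theorem 1.2. There is a bilinear bundle $(W,B)$ of constant positive rank on $X$ such that, for every real place $v$, its fibers are negative definite at the points of $U_v$ and positive definite at the other points of $X(k_v)$.*

*Proof.* Embed $X$ in $\mathbb P^n_{\mathcal O}$, and let $F$, of degree $2d$, be as in Lemma 3.1. The scheme $X\cap\{F=0\}$ has no point over any real completion. By Lemma 3.2, there are an integer $N>d$, forms $s_1,\dots,s_r$ of degree $N$, and a form $G$ of degree $2N-2d$ such that
$$FG=s_1^2+\dots+s_r^2\quad\text{on }X. \tag{4.1}$$
Since the $s_i$ include all the $x_j^N$, they have no common zero on $X$ in any characteristic.

Let $m=2^r$ and $S=S(s_1,\dots,s_r)$. The symmetric matrix
$$M=\begin{pmatrix}FI_m&S\\ S&GI_m\end{pmatrix}$$
defines an $\mathcal O_X$-valued pairing on
$$V=\mathcal O_X(-d)^{m}\oplus\mathcal O_X(d-N)^{m}.$$

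*Claim: $M$ has rank $m$ at every point $x\in X$.*

*Proof:* Trivialize $\mathcal O_X(1)$ near $x$. By Lemma 4.1(a) and (4.1), we have $S^2=FG\,I_m$. If $F(x)\ne0$, then the upper left block is invertible and its Schur complement $GI_m-F^{-1}S^2$ vanishes, so the rank is $m$. The case $G(x)\neq0$ is symmetric. If $F(x)=G(x)=0$, then $(s_i(x))$ is a nonzero vector with $\sum s_i(x)^2=0$. By Lemma 4.1(b), the rank of $M(x)$ is $2\operatorname{rank}S(x)=m$.

On a reduced noetherian scheme, a coherent sheaf whose fibers have constant dimension is locally free. By the claim, this applies to the cokernel of $M\colon V\to V^\vee$. Hence the image and the kernel of $M$ are subbundles, and their formation commutes with passage to fibers.

The pairing descends to a pairing $B$ on the rank $m$ bundle $W=V/\ker M$. It is nondegenerate on every fiber, so $(W,B)$ is a bilinear bundle.

Finally, let $v$ be real and let $x\in X(k_v)$. The restriction of $M(x)$ to the first summand of $V_x$ is $F(x)I_m$, and $F(x)\ne0$. This summand therefore maps isometrically onto $W_x$. Thus $W_x$ is definite, with the sign of $F(x)$. $\square$

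## 5. Quadric bundles with prescribed real points

### 5.1. Proof of Theorem 1.2

Let $(W',B')$ be the orthogonal sum of the bundle $(W,B)$ of Proposition 4.2 and the trivial line bundle with the pairing $(a,b)\mapsto ab$. Define a quadratic form on $\mathcal E=(W')^{\oplus8}$ by
$$q(w_1,\dots,w_8)=\sum_{a\le b}c_{ab}\,B'(w_a,w_b).$$
Its polar form is $B'\otimes b_8$. This is nondegenerate on every fiber, including those of characteristic $2$, because $b_8$ has determinant $1$.

Let $Y$ be the zero scheme of $q$ in the projective bundle of lines in $\mathcal E$, and let $\pi\colon Y\to X$ be the projection. By the Jacobian criterion, $\pi$ is smooth. Its fibers are quadrics of dimension $8(\operatorname{rank}W+1)-2$.

**(1)** Let $v$ be real and $x\in X(k_v)$. If $x\notin U_v$, then $B'_x$ is positive definite. So is $q_x$, and hence $Y_x(k_v)=\emptyset$. If $x\in U_v$, then $B'_x$ is indefinite. So is $q_x$, and hence $Y_x(k_v)\neq\emptyset$.

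**(2)** The statement is clear for complex $v$. For finite $v$, a point of $X(k_v)$ extends to an $\mathcal O_v$-point, and the pullback of $Y$ to it is a smooth quadric over $\mathcal O_v$. Its special fiber has a rational point by the Chevalley–Warning theorem, and this point lifts by Hensel's lemma.

**(3)** Let $x\in X(k)$. By (1) and (2), the quadric $Y_x$ has points over all completions exactly when $x\in U_v$ for every real $v$. Now apply the Hasse–Minkowski theorem. $\square$

### 5.2. Proof of Theorem 1.1

If $X(\mathbb A_k)\neq\emptyset$, then $\prod_{v\text{ real}}X(k_v)$ is nonempty; it is a point if $k$ has no real place. So (2) implies (1).

Conversely, suppose that (2) fails for $X$. Let $\prod U_v$ be a connected component that misses $X(k)$, and apply Theorem 1.2 to these $U_v$. The morphism $Y\to X$ is smooth and projective with geometrically connected fibers, so $Y$ is good. Parts (1) and (2) of Theorem 1.2 give $Y(\mathbb A_k)\ne\emptyset$, and part (3) gives $Y(k)=\emptyset$. Thus (1) fails.

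It remains to check that $Y$ stays in each of the three classes. The form $q$ contains the constant form $q_8$, which is isotropic over $\overline k$. Hence $Y_{\overline k}\to X_{\overline k}$ has a section, and $Y_{\overline k}$ is birational to the product of $X_{\overline k}$ with a projective space. This preserves rationality and rational connectedness. It also preserves simple connectedness, because the fundamental group is a birational invariant of smooth projective varieties. $\square$

## 6. Consequences over $\mathbb Z$

**Corollary 6.1.** *Let $X$ be a good $\mathbb Z$-scheme with $X(\mathbb Q_p)\ne\emptyset$ for every prime $p$, and let $x\in X(\mathbb R)$. Suppose that one of the following holds.*

(a) *There is a class $\alpha\in\operatorname{Br}X$ with $x^*\alpha\ne0$.*

(b) *There is a finite étale cover of $X$ whose fiber over $x$ has a nonreal point.*

*Then there is a good $\mathbb Z$-scheme that violates the Hasse principle.*

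*Proof.* The value of $\alpha$ and the isomorphism class of the fiber of the cover are locally constant on $X(\mathbb R)$. So the hypothesis holds at every point of the connected component $U$ of $x$.

A rational point of $X$ extends to a $\mathbb Z$-point. We have $\operatorname{Br}\mathbb Z=0$ by class field theory, and every finite étale cover of $\operatorname{Spec}\mathbb Z$ is split by Minkowski's theorem. Hence $U$ contains no rational point, and Theorem 1.1 applies. $\square$

Lemma 3.2 also shows that quadrics like Buzzard's account for all projective schemes over $\mathbb Z$ without real points.

**Corollary 6.2.** *A projective $\mathbb Z$-scheme $X$ has no real point if and only if, for some $r\geq1$, it admits a morphism to the smooth quadric over $\mathbb Z$ defined by $q_8^{\perp r}$.*

*Proof.* These quadrics have no real points, which gives one implication. Conversely, suppose that $X(\mathbb R)=\emptyset$. Lemma 3.2 gives forms $s_1,\dots,s_r$ of one degree, with no common zero, such that $\sum s_i^2=0$ on $X$. Let $e\in\mathbb Z^8$ be a primitive vector. Then $(s_1e,\dots,s_re)$ defines a morphism $X\to\mathbb P^{8r-1}_{\mathbb Z}$, and the pullback of $q_8^{\perp r}$ is $q_8(e)\sum s_i^2=0$. $\square$

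## References

[Abr85] V. A. Abrashkin, *Group schemes of period $p$ over the ring of Witt vectors*, Dokl. Akad. Nauk SSSR **283** (1985), 1289–1294.

[BCR98] J. Bochnak, M. Coste, and M.-F. Roy, *Real algebraic geometry*, Springer, 1998.

[BMP26] F. Bernasconi, G. Martin, and Z. Patakfalvi, *On surfaces with smooth projective models over $\mathbb Z$*, arXiv:2601.13277.

[CTPS16] J.-L. Colliot-Thélène, A. Pál, and A. N. Skorobogatov, *Pathologies of the Brauer–Manin obstruction*, Math. Z. **282** (2016), 799–817.

[Fon85] J.-M. Fontaine, *Il n'y a pas de variété abélienne sur $\mathbb Z$*, Invent. Math. **81** (1985), 515–538.

[HM82] J. Houdebine and L. Mahé, *Séparation des composantes connexes réelles dans le cas des variétés projectives*, in Géométrie algébrique réelle et formes quadratiques, Lecture Notes in Math. **959**, Springer, 1982.

[Mah82] L. Mahé, *Signatures et composantes connexes*, Math. Ann. **260** (1982), 191–210.

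[MO1] B. Poonen, *Smooth proper scheme over $\mathbb Z$*, MathOverflow question, with an answer by K. Buzzard.

[MO2] C. S. Dalawat, *Smooth proper schemes over $\mathbb Z$ with points everywhere locally*, MathOverflow question.

[Poo10] B. Poonen, *Insufficiency of the Brauer–Manin obstruction applied to étale covers*, Ann. of Math. (2) **171** (2010), 2157–2169.

[Sch23] S. Schröer, *There is no Enriques surface over the integers*, Ann. of Math. (2) **197** (2023), 1–63.
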